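\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\U{{\mathcal U}}
\def\Rho{{\sf P}}
\def\f{\frac{n}{2}}
\def\eps{\varepsilon}
\def\st{\stackrel{\text{def}}{=}}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\numberwithin{equation}{section}

\title[Conformal variation of the holographic Laplacian]
{The conformal variation of the holographic Laplacian as a commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The holographic Laplacian $\H(r;g)$ is a one-parameter family of
second-order operators which deforms the conformal Laplacian of a metric
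$g$. Juhl derived a formula for its conformal variation from the
combinatorics of GJMS-operators. We give a short proof which uses neither
these operators nor any combinatorics. A conjugate of the Laplacian of a
Poincar\'e-Einstein metric equals $(r\partial_r)^2 + r^2\H(r;g)$, and an
infinitesimal conformal change of $g$ acts on it by a commutator with a
first-order operator. Two of the three coefficients of this commutator
determine the first-order operator, and the third one is Juhl's formula.
The argument shows that the formula does not depend on the Einstein
condition. It also yields the conformal variations of the trace of the heat
kernel, of the building-block operators and of the renormalized volume
coefficients.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and formulation of the main results}\label{intro}

The work of Branson and {\O}rsted \cite{BO} and of Parker and Rosenberg
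\cite{PR} showed how the covariance of the conformal Laplacian $P_2$ turns
its heat kernel into a source of conformal invariants. In \cite{J-heat},
Juhl extended this circle of ideas to a deformation $\H(r;g)$ of $P_2$,
called the {\em holographic Laplacian}. This family first appeared in his
formulas \cite{J-ex} for the conformally covariant powers $P_{2N}$ of the
Laplacian, the GJMS-operators \cite{GJMS}. For $r \ne 0$ it is no longer
conformally covariant. What replaces covariance is a variational formula,
which is the principal theorem of \cite{J-heat}. The purpose of this note is
to give a direct proof of it.

We first fix the notation. Let $(M,g)$ be a Riemannian manifold of dimension
$n \ge 3$, and let $g(r)$ be a smooth family of metrics on $M$ which is even
in $r$ and satisfies $g(0)=g$. The metric
\begin{equation}\label{normal}
g_+ = r^{-2}(dr^2 + g(r)), \quad r > 0,
\end{equation}
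is then said to be in {\em normal form relative to $g$}. We define positive
functions $v(r)$ and $w(r)$ on $M$ by $dv_{g(r)} = v(r)\, dv_g$ and
$w = \sqrt{v}$. Let $\delta$ be the adjoint of $d$ with respect to $g$.
Laplacians are non-positive, so that $\Delta_g = -\delta d$. The family
$g(r)$ acts on one-forms by means of $g$; thus
$$
-\delta(g(r)^{-1} du) = (\det g)^{-1/2}\, \partial_i \big((\det g)^{1/2}
g(r)^{ij} \partial_j u\big).
$$
To $g_+$ we associate the families of operators
\begin{equation}\label{H-def}
\H(r) \st -\delta(g(r)^{-1} d) + \U(r) \quad \mbox{and} \quad
\K(r) \st \frac{1}{2} \int_0^r s \H(s)\, ds
\end{equation}
on $M$, where $\U(r)$ is the function
\begin{equation}\label{U-def}
\U(r) \st -w^{-1} \left( \partial_r^2 - (n-1) r^{-1} \partial_r
- \delta(g(r)^{-1} d) \right)(w).
\end{equation}
Both families are smooth up to $r=0$ since $w$ is even.

If $g_+$ is a Poincar\'e-Einstein metric for $g$ in the sense of Fefferman
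and Graham \cite{FG} (see Section \ref{basics}), we write $\H(r;g)$ and
$\K(r;g)$. This defines the holographic Laplacian. Its normalized Taylor
coefficients are the {\em building-block operators} $\M_{2N}(g)$, that is,
\begin{equation}\label{Taylor}
\H(r;g) \sim \sum_{N \ge 1} \frac{\M_{2N}(g)}{(N\!-\!1)!^2}
\left(\frac{r^2}{4}\right)^{N-1}, \quad
\K(r;g) \sim \sum_{N \ge 1} \frac{\M_{2N}(g)}{N!(N\!-\!1)!}
\left(\frac{r^2}{4}\right)^{N}.
\end{equation}

\begin{thm}[\bf Juhl's variational formula]\label{main}
Let $g$ be a metric on $M$ and let $\varphi \in C^\infty(M)$ act by
multiplication. Then
\begin{multline}\label{main-f}
\partial_\eps|_{\eps=0} \left( e^{(\f+1)\eps\varphi}\,
\H(r;e^{2\eps\varphi}g)\, e^{-(\f-1)\eps\varphi} \right) \\
= -\frac{1}{2} r \partial_r \big(\varphi \H(r;g) + \H(r;g) \varphi\big)
- [\H(r;g),[\K(r;g),\varphi]].
\end{multline}
The Taylor series in $r$ of the two sides agree to all orders if $n$ is odd,
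and up to and including $r^{n-2}$ if $n$ is even. If $g$ is locally
conformally flat or conformally Einstein, they agree to all orders also for
even $n$.
\end{thm}

This is Theorem 1.1 of \cite{J-heat}.\footnote{References to \cite{J-heat}
use the numbering of the arXiv version.} The proof given there passes
through the GJMS-operators. It starts from the identification of $\M_{2N}$
with an explicit linear combination of the $2^{N-1}$ products
$P_{2I_1} \cdots P_{2I_k}$ with $I_1+\dots+I_k=N$. This is a substantial
theorem of \cite{J-ex}; the shorter proof in \cite{FG-J} still requires a
non-trivial combinatorial identity and an inversion formula of
Krattenthaler. The products are then varied by means of the covariance of
their factors, and further identities for the coefficients, taken from
\cite{J-power}, collect the result into double commutators. We are not aware
of another proof in the literature.

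It is natural to try instead the diffeomorphism which relates the normal
forms of $g_+$ for conformally related metrics. At the end of Section 6 of
\cite{J-heat}, this route is described as apparently difficult. We shall see
that it is short, because there is no need to compute the diffeomorphism or
the variations of $g(r)$ and $\U(r)$. It leads to the following more general
statement, in which no curvature condition is imposed and nothing is
truncated.

\begin{thm}[\bf Variation under a change of normal form]\label{general}
Let $g_+$ be any metric of the form \eqref{normal}, and let $\H$, $\K$ be
given by \eqref{H-def}. For $\varphi \in C^\infty(M)$, let $\H_\eps$ be the
family \eqref{H-def} of the normal form of $g_+$ relative to
$e^{2\eps\varphi}g$ (see Lemma \ref{change}). Then
\begin{equation}\label{general-f}
\partial_\eps|_{\eps=0} \left( e^{(\f+1)\eps\varphi}\, \H_\eps\,
e^{-(\f-1)\eps\varphi} \right)
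= -\frac{1}{2} r \partial_r (\varphi \H + \H \varphi) - [\H,[\K,\varphi]]
\end{equation}
as an identity of differential operators on $M$ for all small $r$.
\end{thm}

If $M$ is not compact, the word ``small'' is meant locally uniformly on $M$.

The proof has two known ingredients, and we prove both in Section
\ref{basics}. One is the change of normal form, due to Graham and Lee
\cite{GL} (see also \cite{G-vol}). The other is the fact that conjugation by
$w$ relates a Laplacian in higher dimension to $\H$. This was discovered by
Fefferman and Graham \cite{FG-J} for the ambient metric, and the version for
$g_+$ is Proposition 2.1 of \cite{J-heat}. The idea of obtaining conformal
transformation laws from the change of normal form is also well established.
It is used in \cite{GZ} for the GJMS-operators, and in infinitesimal form in
\cite{ISTY} and \cite{G-ext} for $g(r)$ and $v(r)$. Our contribution is the
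observation that these ingredients express the variation of $r^2\H$ as a
single commutator, whose coefficients produce first $\K$ and then
\eqref{general-f}.

The spectral applications in \cite{J-heat} are based on the following
consequence, which is Theorem 1.2 of that paper.

\begin{thm}[\bf Variation of the trace of the heat kernel]\label{heat}
Let $M$ be closed and $t>0$. Write $\H = \H(r;g)$ and
$\dot{\H} = \partial_r \H$. Then
\begin{equation}\label{heat-f}
\partial_\eps|_{\eps=0} \Tr \big(e^{t\H(r;e^{2\eps\varphi}g)}\big)
= -2t\, \partial_t \Tr(\varphi e^{t\H})
- \frac{rt}{2} \Tr \big((\varphi \dot{\H} + \dot{\H} \varphi) e^{t\H}\big)
\end{equation}
to the same order in $r$ as in Theorem \ref{main}.
\end{thm}

The paper is organized as follows. Section \ref{basics} recalls the
definition of Poincar\'e-Einstein metrics and contains the two lemmas.
Theorems \ref{general} and \ref{main} are proved in Section \ref{variation},
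and Theorem \ref{heat} in Section \ref{trace}. In Section \ref{further}, we
read off the variational formulas for $\M_{2N}$ and $v(r)$.

\section{Poincar\'e-Einstein metrics and the holographic Laplacian}
\label{basics}

We begin with the facts which make $\H(r;g)$ well-defined. They are the only
results which we quote in the proof of Theorem \ref{main}, apart from the
local theory of first-order differential equations. See Chapters 4 and 7 of
\cite{FG}, or the summary in Section 2 of \cite{G-ext}. Let
$E(g_+) = \Ric(g_+) + n g_+$. Orders of vanishing refer to frames which are
smooth up to $r=0$.

\begin{itemize}
\item[(a)] For odd $n$, there is an even family $g(r)$ with
$E(g_+) = O(r^\infty)$. Its Taylor series is determined by $g$.
\item[(b)] For even $n$, there is an even family $g(r)$ such that
$E(g_+) = O(r^{n-2})$ and the restriction of $r^{2-n}E(g_+)$ to $TM$ at
$r=0$ is trace-free. It is determined by $g$ modulo $O(r^n)$, and the trace
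of its coefficient of $r^n$ is determined as well.
\item[(c)] In two cases a Taylor series is singled out to all orders also
for even $n$. If $g$ is locally conformally flat, one takes the unique
family for which $g_+$ has constant curvature $-1$. It is
$g - r^2\Rho + r^4\Rho^2/4$, where $\Rho$ is the Schouten tensor. If $g$ is
conformal to an Einstein metric $g_E$, one takes the normal form relative to
$g$ of
$$
r^{-2}\big(dr^2 + (1-\lambda r^2/4)^2 g_E\big), \quad
\lambda = \frac{\scal(g_E)}{n(n-1)}.
$$
The resulting Taylor series does not depend on the choice of $g_E$.
\end{itemize}

In case (b), $g$ determines $\H(r;g)$ modulo $O(r^n)$. Indeed, it determines
$g(r)$ and $w(r)$ modulo $O(r^n)$, and the coefficient of $r^n$ in $w$ does
not enter $\U$ below order $n$ because
$(\partial_r^2 - (n-1)r^{-1}\partial_r)(r^n) = 0$.

In the rest of this section, $g_+$ is an arbitrary metric of the form
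\eqref{normal}, and $M$ is identified with $\{r=0\}$. The first lemma is
Lemma 2.1 of \cite{G-vol} with a parameter.

\begin{lemm}\label{change}
Let $\varphi \in C^\infty(M)$. For small $\eps$, there is a unique germ of a
diffeomorphism $F_\eps$ along $M$ which fixes $M$ pointwise, preserves
$\{r>0\}$ and satisfies
$$
F_\eps^* g_+ = r^{-2}(dr^2 + g_\eps(r)), \quad
g_\eps(0) = e^{2\eps\varphi} g.
$$
It depends smoothly on $\eps$, we have $F_0 = \id$, and $g_\eps(r)$ is even
in $r$. Moreover,
\begin{equation}\label{F-r}
F_\eps^* r = e^{-\sigma_\eps} r
\end{equation}
for a smooth family of functions $\sigma_\eps$ with $\sigma_0 = 0$ and
$\sigma_\eps|_{r=0} = \eps\varphi$.
\end{lemm}

We call $F_\eps^* g_+$ the {\em normal form of $g_+$ relative to
$e^{2\eps\varphi}g$}.

\begin{proof}
Let $\bar{g} = dr^2 + g(r)$, for both signs of $r$. A function
$\rho = e^\omega r$ has a gradient of length one for the metric
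$\rho^2 g_+ = e^{2\omega}\bar{g}$ iff $|dr + r d\omega|^2_{\bar{g}} = 1$.
So we consider the Cauchy problem
$$
2 \partial_r \omega + r |d\omega|^2_{\bar{g}} = 0, \quad
\omega|_{r=0} = \eps\varphi.
$$
It is non-characteristic. Hence it has a unique solution near $M$, and this
solution is smooth in all variables including $\eps$. By uniqueness,
$\omega$ is even in $r$ and vanishes for $\eps=0$.

Let $F_\eps(r,x)$ be the point reached from $x \in M$ at time $r$ by the
gradient flow of $\rho$ for the metric $e^{2\omega}\bar{g}$. Then
$F_\eps^*\rho = r$. The flow carries level sets of $\rho$ to level sets and
is orthogonal to them, so that
$F_\eps^*(e^{2\omega}\bar{g}) = dr^2 + g_\eps(r)$. This gives the normal
form, and \eqref{F-r} holds with $\sigma_\eps = \omega \circ F_\eps$. The
map $F_\eps$ commutes with $r \mapsto -r$, and so $g_\eps(r)$ is even.
Conversely, for any $F_\eps$ as in the statement, $r \circ F_\eps^{-1}$ has
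the properties which characterize $\rho$, and $F_\eps$ maps the $r$-lines to
its gradient lines. This proves uniqueness.
\end{proof}

The second lemma explains the potential \eqref{U-def}. We prove it by the
symmetry argument of Lemma 2.1 in \cite{FG-J}. Let
$$
D \st r \partial_r \quad \mbox{and} \quad m \st r^{-n/2} w.
$$

\begin{lemm}\label{conjugate}
On $\{r>0\}$, we have
\begin{equation}\label{conjugate-f}
m \circ \left( \Delta_{g_+} + \frac{n^2}{4} \right) \circ m^{-1}
= D^2 + r^2 \H.
\end{equation}
\end{lemm}

\begin{proof}
Let $d\mu = r^{-1} dr\, dv_g$. Since $dv_{g_+} = m^2 d\mu$, both sides are
real operators which are formally self-adjoint for $d\mu$. They have the
same principal symbol. Their difference is therefore a real formally
self-adjoint operator of order at most one, hence a function. Thus it
suffices to compare them on $m$. The left-hand side gives $\frac{n^2}{4} m$.
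By \eqref{H-def} and \eqref{U-def}, we have $r^2 \H w = -(D^2 - nD) w$. So
the right-hand side gives
$$
r^{-n/2} \left( \left(D - \f\right)^2 + r^2 \H \right) w
= \frac{n^2}{4} m
$$
as well.
\end{proof}

\section{Conformal variation}\label{variation}

We call a family $Q = Q(r)$ of differential operators on $M$ a {\em
tangential} operator, and we set $Q' = r\partial_r Q$. Then $[D,Q] = Q'$.
Every differential operator on $\{r>0\}$ has a unique expression
$\sum_k Q_k D^k$ with tangential coefficients $Q_k$. A bullet denotes
$\partial_\eps|_{\eps=0}$.

\begin{proof}[\bf Proof of Theorem \ref{general}]
Let $w_\eps$ and $m_\eps = r^{-n/2} w_\eps$ belong to the family
$g_\eps(r)$ of Lemma \ref{change}; in particular, $w_\eps(0) = 1$. We set
\begin{equation}\label{V-def}
V_\eps \st e^{\f\eps\varphi} \circ m_\eps \circ F_\eps^* \circ m^{-1}
\quad \mbox{and} \quad
\hat{\H}_\eps \st e^{\f\eps\varphi}\, \H_\eps\, e^{-\f\eps\varphi}.
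\end{equation}
The pull-back $F_\eps^*$ intertwines the Laplacians of $g_+$ and
$F_\eps^* g_+$, and $\varphi$ commutes with $D$. Hence Lemma
\ref{conjugate}, applied to both metrics, gives
\begin{equation}\label{intertwine}
(D^2 + r^2 \hat{\H}_\eps)\, V_\eps = V_\eps\, (D^2 + r^2 \H).
\end{equation}

By \eqref{F-r}, we have $V_\eps u = j_\eps \cdot (u \circ F_\eps)$, where
$$
j_\eps = e^{\f(\eps\varphi - \sigma_\eps)} \frac{w_\eps}{w \circ F_\eps}
$$
is smooth up to $r=0$ and equals $1$ there. Also $V_0 = \id$, and $F_\eps$
fixes $M$ pointwise. It follows that
\begin{equation}\label{generator}
V^\bullet = B - aD, \quad a|_{r=0} = \varphi, \quad B|_{r=0} = 0,
\end{equation}
where $a = \sigma^\bullet$ is a function and $B$ is a tangential first-order
operator, both smooth up to $r=0$. Nothing else about $F_\eps$ will be
needed.

Let $G = r^2\H$. Differentiation of \eqref{intertwine} at $\eps=0$ yields
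$$
r^2 \hat{\H}^\bullet = [D^2 + G, aD - B].
$$
We have
$$
[D^2,aD] = 2a'D^2 + a''D, \quad [G,aD] = [G,a]D - aG', \quad
[D^2,B] = 2B'D + B'',
$$
and therefore
\begin{equation}\label{key}
r^2 \hat{\H}^\bullet = 2a' D^2 + \big(a'' + [G,a] - 2B'\big) D
- \big(B'' + aG' + [G,B]\big).
\end{equation}
The left-hand side is tangential. We compare the three coefficients.

The coefficient of $D^2$ gives $a'=0$. So $a = \varphi$ by
\eqref{generator}.

The coefficient of $D$ now gives $B' = \frac{1}{2}[G,\varphi]$, that is,
$\partial_r B = \frac{r}{2} [\H,\varphi]$. Since $B|_{r=0}=0$, we obtain
\begin{equation}\label{B}
B = [\K,\varphi].
\end{equation}

In the remaining coefficient, we have $B'' = \frac{1}{2}[G',\varphi]$. Hence
$$
r^2 \hat{\H}^\bullet = -\frac{1}{2} (\varphi G' + G' \varphi)
- [G,[\K,\varphi]].
$$
Since $G' = r^2 (2\H + r\partial_r \H)$, division by $r^2$ gives
\begin{equation}\label{hat-var}
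\hat{\H}^\bullet = -(\varphi \H + \H \varphi)
- \frac{1}{2} r\partial_r (\varphi \H + \H \varphi) - [\H,[\K,\varphi]].
\end{equation}
This holds for $r>0$, and for $r=0$ by continuity. The left-hand side of
\eqref{general-f} is
$$
(e^{\eps\varphi} \hat{\H}_\eps e^{\eps\varphi})^\bullet
= \hat{\H}^\bullet + \varphi \H + \H \varphi,
$$
and the theorem follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
We apply Theorem \ref{general} to a Poincar\'e-Einstein metric $g_+$ for
$g$. It only remains to see that $F_\eps^* g_+$ is a Poincar\'e-Einstein
metric for $e^{2\eps\varphi}g$.

The family $g_\eps(r)$ is even, and $E(F_\eps^* g_+) = F_\eps^* E(g_+)$. By
\eqref{F-r}, the pull-back preserves orders of vanishing at $r=0$. For even
$n$, it multiplies the restriction of $r^{2-n}E(g_+)$ to $TM$ by
$e^{-(n-2)\eps\varphi}$, so this restriction remains trace-free. Thus the
conditions in (a) and (b) are preserved. The same is true of those in (c).
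In fact, a pull-back of a metric of curvature $-1$ has curvature $-1$, and a
normal form of a normal form of a metric is a normal form of that metric, by
the uniqueness in Lemma \ref{change}.

Consequently, $\H_\eps(r)$ and $\H(r;e^{2\eps\varphi}g)$ have the same
Taylor coefficients: all of them in the cases (a) and (c), and those up to
$r^{n-2}$ in case (b). Since $\H_\eps(r)$ is smooth in $(\eps,r)$, we may
differentiate these coefficients with respect to $\eps$. Thus the Taylor
expansion of \eqref{general-f} is \eqref{main-f}.
\end{proof}

\section{Proof of Theorem \ref{heat}}\label{trace}

The deduction is the one in \cite{J-heat}. Let $M$ be closed and let $r$ be
small. The operators $\hat{\H}_\eps$ of \eqref{V-def} form a smooth family
of self-adjoint operators in $L^2(M,dv_g)$, each of which has the principal
symbol of the Laplacian of a metric. For such a family, Duhamel's formula
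gives
$$
\Tr(e^{t\hat{\H}_\eps})^\bullet = t \Tr(\hat{\H}^\bullet e^{t\H})
$$
(see Proposition 3.5 of \cite{BO} or Corollary 2.50 of \cite{BGV}). Since
$\hat{\H}_\eps$ is conjugate to $\H_\eps$, the left-hand side equals
$\Tr(e^{t\H_\eps})^\bullet$. We insert \eqref{hat-var} on the right-hand
side. As $\H$ commutes with $e^{t\H}$, the cyclicity of the trace gives
$$
\Tr([\H,B] e^{t\H}) = 0 \quad \mbox{and} \quad
\Tr((\varphi\H + \H\varphi) e^{t\H}) = 2 \partial_t \Tr(\varphi e^{t\H}).
$$
This proves \eqref{heat-f} as an exact identity for the family $\H_\eps$. By
repeated use of Duhamel's formula, the Taylor coefficients up to $r^k$ of
its two sides depend only on those of $\H_\eps$ up to $r^k$. So the last
paragraph of Section \ref{variation} finishes the proof. \hfill $\square$

\section{Further results and comments}\label{further}

\subsection{The building-block operators}

The following formula is Theorem 3.1 of \cite{J-power}, restated as Theorem
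3.1 of \cite{J-heat}. In the latter paper it is the source of Theorem
\ref{main}. Here it is a consequence.

\begin{corr}
Let $N \ge 1$. If $n$ is even and $g$ is not as in {\rm (c)}, assume that
$2N \le n$. Then
\begin{multline*}
\left( e^{(\f+N)\eps\varphi} \M_{2N}(e^{2\eps\varphi}g)
e^{-(\f-N)\eps\varphi} \right)^\bullet \\
= -\sum_{j=1}^{N-1} \binom{N\!-\!1}{j\!-\!1}^2 (N\!-\!j)\,
[\M_{2j}(g),[\M_{2N-2j}(g),\varphi]].
\end{multline*}
\end{corr}

\begin{proof}
We take the coefficient of $(r^2/4)^{N-1}/(N-1)!^2$ in \eqref{main-f}, using
\eqref{Taylor}. The first term on the right-hand side contributes
$-(N-1)(\varphi\M_{2N} + \M_{2N}\varphi)$, which accounts for the change of
the weights. The double commutator contributes the stated sum, since
$$
\frac{(N-1)!^2}{(j-1)!^2 (N-j)! (N-j-1)!}
= \binom{N\!-\!1}{j\!-\!1}^2 (N\!-\!j). \qedhere
$$
\end{proof}

\subsection{The renormalized volume coefficients}

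The Taylor coefficients of $v(r)$ for a Poincar\'e-Einstein metric are the
renormalized volume coefficients. Their conformal variation was found in
\cite{ISTY} and \cite{G-ext}. It is also contained in \eqref{B}. Let
$$
S(r) \st \int_0^r s\, g(s)^{-1} ds.
$$

\begin{corr}
In the situation of Theorem \ref{general}, we have
\begin{equation}\label{v-var}
v^\bullet = -\varphi\, r\partial_r v - \delta(v S d\varphi).
\end{equation}
\end{corr}

\begin{proof}
By \eqref{V-def}, we have $V_\eps m = e^{\f\eps\varphi} m_\eps$. The
derivative of this relation reads
$$
w^\bullet = Bw - \varphi\, r\partial_r w.
$$
Now $\K$ differs from $-\frac{1}{2}\delta(Sd)$ by a function. Hence
\eqref{B} gives
\begin{equation}\label{B-explicit}
Bu = (Sd\varphi,du)_g - \frac{1}{2}\, \delta(Sd\varphi)\, u.
\end{equation}
Therefore, $2wBw = (Sd\varphi,dv)_g - v\,\delta(Sd\varphi) =
-\delta(vSd\varphi)$. It remains to use $v^\bullet = 2ww^\bullet$.
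\end{proof}

For even $n$, the trace statement in (b) shows that \eqref{v-var} covers the
renormalized volume coefficients up to and including the critical one of
order $n$.

\subsection{The meaning of $\K$}

The vector field $Sd\varphi$ in \eqref{B-explicit} is the tangential part of
the generator of $F_\eps$, in agreement with the direct calculations in
\cite{ISTY} and \cite{G-ext}. Thus $[\K,\varphi]$ is the Lie derivative of
half-densities along this vector field, and the double commutator in
\eqref{main-f} records the effect on $\H(r;g)$ of an infinitesimal
diffeomorphism of $M$ which depends on $r$. This is the geometric reason for
its absence from \eqref{heat-f}.

\end{document}
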